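\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\title[Green's functions on four-manifolds of positive type]
{Green's functions on four-manifolds of positive type.
A mass inequality characterizing self-dual metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ra}{\rightarrow}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\proofend}{\hfill$\square$}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{definition}[prop]{Definition}

\begin{document}

\begin{abstract}
We prove a sharp inequality between the mass of the conformal Green's
function of a compact four-manifold of positive scalar curvature and the
curvature, at the pole, of any instanton to which spinors can be coupled.
Equality occurs at one point for some instanton if and only if the metric
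is self-dual. On a self-dual manifold with $b_1=0$, for example on
$n\mathbf{CP}^2$, the inequality bounds the Ricci curvature of all the
conformal blow-ups from below by minus the mass. This bound is attained at
a point exactly when the twistor lines over that point and over the pole
lie on a common fundamental divisor.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A metric on an oriented four-manifold is self-dual if the component $W^-$
of its Weyl curvature is zero. On a compact manifold, a metric is of
positive type if it is conformal to one of positive scalar curvature.
Poon \cite{P86}, Donaldson and Friedman \cite{DF89}, LeBrun \cite{LB91} and
Joyce \cite{J95} constructed many metrics with both properties on the
connected sums $n\mathbf{CP}^2$. Much of our knowledge of them comes from
the fundamental divisors of the twistor space $Z$, namely the members of
$|K_Z^{-1/2}|$. For $n=3$ these divisors generically present $Z$ as a small
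resolution of a quartic double solid \cite{KK92,P92}. In the presence of a
Killing field, Honda \cite{Hon03} determined which real curves on the
invariant divisors must be the twistor lines.

Behind these works there is a problem of recognition: what singles out the
self-dual metrics, and among them those whose twistor spaces contain such
divisors? For $n\geq 5$ the Riemann--Roch formula supplies no fundamental
divisor, so that one would like an answer which does not presuppose any.
In this paper we give one in terms of the Green's function $G_p$ of the
conformal Laplacian. For any metric $g$ of positive type on $M$, the metric
$g_p=G_p^2g$ on $M\backslash\{p\}$ is scalar-flat and asymptotically
Euclidean. Let $m(p)$ be its mass. By the positive mass theorem,
$m(p)\geq0$, with equality only for the conformal sphere (see
\cite{LP87}). We show that self-dual metrics are the equality case of a
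refinement of this inequality.

In Section \ref{s-setup} we introduce twisted instantons. These are bundles
$E$ with self-dual curvature $F$, glued with the same sign ambiguity as the
spinor bundles $S^{\pm}$, so that $M$ need not be spin. The curvature acts
on $S^+\otimes E$ as a trace-free Hermitian endomorphism $c(F)$. We call
$E$ minimal if it has no harmonic spinors. Minimal instantons exist for
every metric of positive type on a manifold with positive definite
intersection form.

In Section \ref{s-ineq} we prove that {\em for any metric of positive type,
any minimal instanton and any point $p$,}
$$m(p)+c(F)_p\geq 0.$$
For an arbitrary twisted instanton the same holds after adding an explicit
term made from its harmonic spinors (Theorem \ref{thm-ineq}). No condition
on the Weyl curvature is imposed here.

In Section \ref{s-equal} we show that {\em the operator in this inequality
has a kernel, for one twisted instanton at one point, if and only if $g$ is
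self-dual} (Theorem \ref{thm-char}). The instanton can be taken minimal
precisely when, in addition, $b_1(M)=0$. So on $n\mathbf{CP}^2$, {\em a
metric of positive type is self-dual if and only if its mass at some point
is an eigenvalue of $-c(F)$ for a minimal instanton}
(Theorem \ref{thm-min}).

Equality at a point $q$ is realized by the spinor bundle $S^-$ of $g_q$. In
Section \ref{s-ric} we apply the inequality to this instanton at a second
point $p$. We find that {\em every self-dual metric of positive type with
$b_1=0$ satisfies}
$$\Ric(g_q)+m\,g\geq0$$
{\em for all $q$, and that the nullity of the left hand side at $p$ is the
dimension of the space of sections of $K_Z^{-1/2}$ vanishing on the twistor
lines over $p$ and $q$} (Theorem \ref{thm-ric}). The bound does not depend
on the pole $q$, and it is optimal for each such metric. For the
threefolds in \cite{Hon03} it shows that the Hessian of the Green's function
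detects when the images of two twistor lines in $\mathbf{CP}^3$ are
coplanar.

These results recognize self-dual metrics but do not construct them. They
do not decide whether the moduli space of self-dual metrics of positive
type on $n\mathbf{CP}^2$ is connected for every $n$, nor whether a simply
connected manifold carrying such a metric is diffeomorphic to
$n\mathbf{CP}^2$.

We close with the relation to earlier work. The method of Section
\ref{s-ineq} is that of Witten \cite{W81,PT82}. Gibbons and Hull
\cite{GH82} found that a gauge field contributes a charge to Witten's
boundary term, and Ammann and Humbert \cite{AH05} obtained Witten's spinor
from the Dirac operator of the compact manifold, as we do. The result
closest to ours is the mass formula of Hein and LeBrun \cite{HL16} for
K\"ahler metrics, which Ghosh \cite{Gh26} extended to almost K\"ahler
metrics by a spin$^c$ form of Witten's argument. The K\"ahler case
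corresponds to equality for an instanton of rank one; to reach all
self-dual metrics one needs non-abelian instantons. On $S^4$, relations
between the curvature at infinity and the harmonic spinors are part of the
ADHM construction \cite{CG84}. That $S^-$ is an instanton for a scalar-flat
self-dual metric is contained in \cite{AHS78}, and the extension used in
Section \ref{s-ric} goes back to Atiyah's description of the Green's
function as the Serre class of a twistor line \cite{A81}. The tensor $m\,g$
is, up to a constant, the canonical metric of Habermann and Jost
\cite{HJ99}. Other computations and estimates of the mass in dimension four
can be found in \cite{V13,GM25,Y26}.

\section{Twisted instantons and Green's metrics}\label{s-setup}

Throughout, $M$ is a closed connected oriented four-manifold with signature
$\tau$, and $g$ is a metric of positive type with scalar curvature $s$.

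On the members of a good open cover we choose spinor bundles
$S=S^+\oplus S^-$. Our conventions are that $v\cdot v=-|v|^2$, that
$\Lambda^{\pm}$ acts trivially on $S^{\mp}$, and that Hermitian products
are linear in the first variable. The transition maps of $S$ satisfy the
cocycle condition up to signs.

\begin{definition}{\em
A {\em twisted bundle} $E$ consists of Hermitian vector bundles with
unitary connections on the members of the cover, and of unitary parallel
transition maps which satisfy the cocycle condition up to the same signs as
those of $S$. It is a {\em twisted instanton} if its curvature $F$ is a
self-dual two-form.}
\end{definition}

The bundles $S^{\pm}\otimes E$ and $\operatorname{End}E$ are globally
defined, and so are $F$ and the coupled Dirac operator $D$. A twisted
bundle of rank one is a spin$^c$ structure with a connection on its
determinant. For an orthonormal frame $e_1,\dots,e_4$ we put
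$F_{ij}=F(e_i,e_j)$ and
$$c(F)=\sum_{i<j}e_ie_j\otimes F_{ij},\qquad
|F|^2=-\sum_{i<j}\tr F_{ij}^2.$$
The Lichnerowicz formula reads
\begin{equation}\label{eqn-lich}
D^2=\nabla^*\nabla+\frac s4+c(F).
\end{equation}
Let $E$ be a twisted instanton. Then $c(F)$ vanishes on $S^-\otimes E$, and
we regard it as a Hermitian endomorphism of $S^+\otimes E$. Orthonormal
self-dual two-forms act on $S^+$ by trace-free anticommuting endomorphisms
with square $-2$. Hence
\begin{equation}\label{eqn-trace}
\tr c(F)=0,\qquad \tr c(F)^2=4|F|^2.
\end{equation}

For $\tilde g=u^2g$ we identify the spinor bundles of $g$ and $\tilde g$
isometrically in the usual way. Then
\begin{equation}\label{eqn-conf}
\tilde D(u^{-3/2}\psi)=u^{-5/2}D\psi,\qquad \tilde c(F)=u^{-2}c(F).
\end{equation}
Using a conformal metric with $s>0$ in (\ref{eqn-lich}), we see that $D$ is
injective on sections of $S^-\otimes E$. Let $H_E$ be its kernel on
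sections of $S^+\otimes E$. The index theorem gives
\begin{equation}\label{eqn-index}
\dim H_E=\frac1{8\pi^2}\int_M|F|^2\,dV-\frac{\tau}{8}\operatorname{rank}E.
\end{equation}

\begin{definition}{\em
A twisted instanton $E$ is {\em minimal} if $H_E=0$, or equivalently if its
energy takes the least value $\pi^2\tau\operatorname{rank}E$ allowed by
(\ref{eqn-index}).}
\end{definition}

Suppose for example that $b^-(M)=0$. By Donaldson's theorem \cite{D87} the
intersection form is diagonal, so there are spin$^c$ structures with
$c_1^2=\tau$. All harmonic two-forms are self-dual, and therefore each of
these structures carries a minimal instanton of rank one.

Next we recall the mass. For $p\in M$ let $G_p>0$ be the solution of
$$(d^*d+s/6)G_p=4\pi^2\delta_p.$$
We call $g_p=G_p^2g$ the {\em Green's metric} with pole $p$. It is a
scalar-flat metric on $X_p=M\backslash\{p\}$. We use the following facts
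from \cite[Sections 5, 6 and 9]{LP87}. After a conformal change of $g$ we
have $\Ric(g)=0$ at $p$, and in normal coordinates $x$ at $p$, with $r=|x|$,
\begin{equation}\label{eqn-green}
G_p=r^{-2}+A+O(r),
\end{equation}
where $A$ is a constant and the expansion can be differentiated twice. We
then say that $g$ is {\em normalized at} $p$. Put $y=x/r^2$, $\rho=|y|$ and
$\nu=x/r=y/\rho$. In the coordinates $y$ the metric $g_p$ has components
$\delta_{ij}+h_{ij}$ with $h=O(\rho^{-2})$ and $\partial h=O(\rho^{-3})$.
Its mass is
\begin{equation}\label{eqn-mass}
m(p)=\lim_{R\ra\infty}\frac1{2\pi^2}\int_{\rho=R}
\sum_{i,l}(\partial_lh_{li}-\partial_ih_{ll})\,\nu_i=12A.
\end{equation}
The mass is an invariant of the asymptotically Euclidean metric, so $m(p)$
is defined whether or not $g$ is normalized. If $\tilde g=u^2g$, then
$\tilde G_p=G_p/(u(p)u)$ and $\tilde g_p=u(p)^{-2}g_p$. Hence
$\tilde m=u^{-2}m$, and $m\,g$ depends only on the conformal class.

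\begin{definition}{\em
Let $E$ be a twisted instanton and $p\in M$. Take a basis $\{\chi_k\}$ of
$H_E$ which is orthonormal for the product
$\int_MG_p\langle\chi,\chi'\rangle\,dV$. We define a Hermitian endomorphism
$N_E(p)$ of $(S^+\otimes E)_p$ by
\begin{equation}\label{eqn-N}
N_E(p)\varphi=m(p)\varphi+c(F)_p\varphi
+8\pi^2\sum_k\langle\varphi,\chi_k(p)\rangle\chi_k(p).
\end{equation}}
\end{definition}

If $E$ is minimal, the last term is absent. Passing to $u^2g$ replaces
$\chi_k$ by $u(p)^{1/2}u^{-3/2}\chi_k$, and so multiplies each of the three
terms by $u(p)^{-2}$. Thus the sign and the kernel of $N_E(p)$ are
conformally invariant.

\section{The mass inequality}\label{s-ineq}

In this section we fix a twisted instanton $E$ and a point $p$, and assume
that $g$ is normalized at $p$. We write $G=G_p$, $X=X_p$ and
$V=(S^+\otimes E)_p$. The connection, the Dirac operator and the volume
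element of $g_p$ are denoted by $\nabla^p$, $D_p$ and $dV_p$. By
(\ref{eqn-lich}),
\begin{equation}\label{eqn-flatlich}
D_p^2=(\nabla^p)^*\nabla^p\quad\mbox{on }S^-\otimes E.
\end{equation}

\subsection{The boundary term}
Near $p$ we use the $g$-orthonormal frame
$$e_i=\sum_j(g^{-1/2})_{ij}\frac{\partial}{\partial x_j}$$
to trivialize $S^{\pm}$, and a radial gauge to trivialize $E$. The
connection form of $E$ is then
\begin{equation}\label{eqn-radial}
\frac12\sum_{j,l}F_{jl}(p)\,x_j\,dx_l+O(r^2)\,dx
=\frac1{2\rho^4}\sum_{j,l}F_{jl}(p)\,y_j\,dy_l+O(\rho^{-4})\,dy.
\end{equation}
We identify $x$ and $\nu$ with the vectors $\sum x_ie_i$ and
$\sum\nu_ie_i$.

Since inversion reverses the orientation, a different trivialization of
$S^-$ is adapted to the end of $X$. Put $f_i=G^{-1}(e_i-2\nu_i\nu)$. If $T$
is the reflection matrix $(\delta_{ij}-2\nu_i\nu_j)$, then
$\partial/\partial y_i=r^2\sum_jT_{ij}\,\partial/\partial x_j$ and
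$1+h=(r^2G)^2\,TgT$. It follows that
$$f_i=\sum_j\bigl((1+h)^{-1/2}\bigr)_{ij}\frac{\partial}{\partial y_j}.$$
So the $f_i$ form a $g_p$-orthonormal frame, and
$$g_p(\nabla^p_{f_l}f_j,f_k)
=\tfrac12(\partial_jh_{lk}-\partial_kh_{lj})+O(\rho^{-5}),$$
where $\partial_j=\partial/\partial y_j$. Clifford multiplication by $f_i$
for $g_p$ equals multiplication by $e_i-2\nu_i\nu=\nu e_i\nu$ for $g$.
Consequently
$$f_if_j\cdot(\nu\cdot\varphi)=\nu\cdot(e_ie_j\cdot\varphi),
\qquad\varphi\in V.$$
We trivialize $S^-\otimes E$ on the end by $\varphi\mapsto\nu\cdot\varphi$,
and call this the {\em trivialization at infinity}. It respects the
$SU(2)$-structures of the spinor bundles, and in it $f_if_j$ acts as the
constant endomorphism $e_ie_j$ of $V$. Hence the usual formula for the spin
connection in the frame $f_i$ applies. Together with (\ref{eqn-radial}) it
gives
\begin{equation}\label{eqn-conn}
\nabla^p_{f_l}=f_l+\frac14\sum_{j\neq k}(\partial_jh_{lk})\,e_je_k
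+\frac1{2\rho^3}\sum_j\nu_jF_{jl}(p)+O(\rho^{-4}).
\end{equation}

We say that a smooth section $\psi$ of $S^-\otimes E$ over $X$ has
{\em asymptotic value} $\varphi\in V$ if, in the trivialization at infinity,
$\psi-\varphi=O(\rho^{-2})$ and $\partial\psi=O(\rho^{-3})$.

\begin{lemma}\label{lemma-bdry}
If $\psi$ has asymptotic value $\varphi$, then
$$\int_X\left(|\nabla^p\psi|^2-|D_p\psi|^2\right)dV_p
=\frac{\pi^2}2\bigl\langle(m(p)+c(F)_p)\varphi,\varphi\bigr\rangle.$$
\end{lemma}

\noindent Proof. Both terms of the integrand are $O(\rho^{-6})$, so the
integral converges. Let $X_R$ be the compact domain bounded by
$\{\rho=R\}$, and consider the Hermitian form
$$Q_R(\psi_1,\psi_2)=\int_{X_R}\left(
\langle\nabla^p\psi_1,\nabla^p\psi_2\rangle
-\langle D_p\psi_1,D_p\psi_2\rangle\right)dV_p.$$
Let $\sum n_if_i$ be the outward unit normal, so that
$n_i=\nu_i+O(\rho^{-2})$. Integration by parts and (\ref{eqn-flatlich})
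yield
$$Q_R(\psi_1,\psi_2)=\int_{\rho=R}\langle B\psi_1,\psi_2\rangle,\qquad
B=\sum_{i\neq l}n_if_if_l\nabla^p_{f_l}.$$
Write $\psi=\psi_0+\epsilon$, where $\psi_0$ equals the constant $\varphi$
on the end. We have $\epsilon=O(\rho^{-2})$, while $B\psi_0$ and
$B\epsilon$ are $O(\rho^{-3})$. Therefore $Q_R(\psi_0,\epsilon)$ and
$Q_R(\epsilon,\epsilon)$ tend to zero as $R\ra\infty$. So does
$Q_R(\epsilon,\psi_0)$, since $Q_R$ is Hermitian. It remains to find the
limit of the real number $Q_R(\psi_0,\psi_0)$.

By (\ref{eqn-conn}),
\begin{align*}
B\psi_0={}&\frac14\sum_{i\neq l,\ j\neq k}\nu_i(\partial_jh_{lk})\,
e_ie_le_je_k\,\varphi\\
&+\frac1{2\rho^3}\sum_{i\neq l}\sum_j\nu_i\nu_j\,e_ie_lF_{jl}(p)\,\varphi
+O(\rho^{-4}).
\end{align*}
In the first sum the terms with four distinct indices cancel, because
$h_{lk}$ is symmetric. The terms with exactly three distinct indices are
skew-Hermitian, and do not contribute to
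$\operatorname{Re}\langle B\psi_0,\varphi\rangle$. The remaining terms have
$(j,k)=(l,i)$ or $(i,l)$, and they add up to
$$\frac14\sum_{i,l}\nu_i(\partial_lh_{li}-\partial_ih_{ll})\,\varphi.$$
By (\ref{eqn-mass}) their contribution to the limit is
$(\pi^2/2)\,m(p)|\varphi|^2$. In the second sum we use
$\int_{S^3}\nu_i\nu_j=(\pi^2/2)\delta_{ij}$, and obtain the contribution
$$\frac{\pi^2}4\sum_{i\neq l}\langle e_ie_lF_{il}(p)\varphi,\varphi\rangle
=\frac{\pi^2}2\langle c(F)_p\varphi,\varphi\rangle.$$
This proves the lemma.\proofend

\subsection{Spinors with prescribed asymptotic value}
We first record Green's formula for a spinor with a pole. Let $\Phi$ be a
smooth section of $S^-\otimes E$ over $X$ such that
$\Phi=r^{-4}x\cdot\varphi+o(r^{-3})$ and $D\Phi$ is integrable. On the
boundary of $\{r\geq\varepsilon\}$ the outward normal is $-\nu$, and
$-\nu\cdot\Phi=r^{-3}\varphi+o(r^{-3})$. Letting $\varepsilon\ra0$, we get
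\begin{equation}\label{eqn-stokes}
\int_X\langle D\Phi,\chi\rangle\,dV=2\pi^2\langle\varphi,\chi(p)\rangle,
\qquad\chi\in H_E.
\end{equation}

\begin{lemma}\label{lemma-exist}
For every $\varphi\in V$ there is a section $\psi$ with asymptotic value
$\varphi$ such that
$$\int_X|D_p\psi|^2\,dV_p=4\pi^4\sum_k|\langle\varphi,\chi_k(p)\rangle|^2.$$
\end{lemma}

\noindent Proof. Let $\Phi_0=\beta\,r^{-4}x\cdot\varphi$, where $\beta$ is a
cut-off function equal to one near $p$. The spinor $r^{-4}x\cdot\varphi$ is
annihilated by the flat Dirac operator away from the origin. Moreover
$e_i-\partial/\partial x_i=O(r^2)$, and the connection forms of $S$ and $E$
are $O(r)$. Hence $D\Phi_0=O(r^{-2})$ on $X$, with first derivatives
$O(r^{-3})$. Put
$$\chi_{\varphi}=2\pi^2\sum_k\langle\varphi,\chi_k(p)\rangle\chi_k,
\qquad\xi=G\chi_{\varphi}-D\Phi_0.$$
Then $\xi$ satisfies the same bounds as $D\Phi_0$, and we regard it as an
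integrable section on $M$. By (\ref{eqn-stokes}) and the normalization of
the $\chi_k$, we have $\int\langle\xi,\chi_k\rangle\,dV=0$ for all $k$.

Therefore $\xi=D\Theta$, where $\Theta$ is obtained by applying the
generalized inverse of $D$ to $\xi$. This inverse is a pseudodifferential
operator of order $-1$, so its kernel is bounded by a multiple of
$\operatorname{dist}^{-3}$. Since
$$\int_{\mathbf R^4}|x-z|^{-3}|z|^{-2}\,dz=C|x|^{-1},$$
we have $\Theta=O(r^{-1})$. The section $\Theta$ is smooth on $X$, and
interior estimates on annuli of radius comparable to $r$ show that its
first derivatives are $O(r^{-2})$.

Now set $\psi=G^{-3/2}(\Phi_0+\Theta)$. By (\ref{eqn-green}) the difference
$\psi-\nu\cdot\varphi$ is $O(r^2)$ and its $x$-derivatives are $O(r)$. Thus
$\psi$ has asymptotic value $\varphi$. By (\ref{eqn-conf}) we have
$D_p\psi=G^{-3/2}\chi_{\varphi}$, whence
$$\int_X|D_p\psi|^2\,dV_p=\int_MG|\chi_{\varphi}|^2\,dV
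=4\pi^4\sum_k|\langle\varphi,\chi_k(p)\rangle|^2,$$
as required.\proofend

\vspace{2mm}
We can now prove the inequality.

\begin{thm}\label{thm-ineq}
Let $g$ be any metric of positive type on $M$. For every twisted instanton
$E$ and every $p\in M$, the endomorphism $N_E(p)$ is positive semi-definite.
Its kernel is isomorphic to the space of sections of $S^-\otimes E$ over
$X_p$ which are parallel with respect to $g_p$.
\end{thm}

\noindent Proof. By conformal invariance we may assume that $g$ is
normalized at $p$. For $\varphi\in V$ take $\psi$ as in Lemma
\ref{lemma-exist}. Then Lemma \ref{lemma-bdry} gives
\begin{equation}\label{eqn-main}
\frac{\pi^2}2\langle N_E(p)\varphi,\varphi\rangle
=\int_X|\nabla^p\psi|^2\,dV_p.
\end{equation}
Hence $N_E(p)\geq0$, and every element of its kernel is the asymptotic
value of a parallel section.

Conversely let $\psi$ be parallel. Its length is constant, so
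(\ref{eqn-conn}) shows that $\partial\psi=O(\rho^{-3})$. Integrating along
rays and along the spheres $\{\rho=R\}$, we see that $\psi$ has an
asymptotic value $\varphi$. As $|\varphi|=|\psi|$, the linear map
$\psi\mapsto\varphi$ is injective. The section $G^{3/2}\psi$ is annihilated
by $D$ on $X$ and equals $r^{-4}x\cdot\varphi+O(r^{-1})$. By
(\ref{eqn-stokes}), $\langle\varphi,\chi_k(p)\rangle=0$ for all $k$. Lemma
\ref{lemma-bdry} now gives $\langle N_E(p)\varphi,\varphi\rangle=0$, and
since $N_E(p)\geq0$ it follows that $N_E(p)\varphi=0$.\proofend

\section{The case of equality}\label{s-equal}

Recall from \cite{AHS78} that the curvature of $S^-$, as a two-form with
values in $\mathfrak{su}(S^-)\simeq\Lambda^-$, has anti-self-dual part given
by $W^-+s/12$ and self-dual part given by the trace-free Ricci tensor. Thus
for a scalar-flat metric, $S^-$ is a twisted instanton exactly when the
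metric is self-dual.

\begin{lemma}\label{lemma-Ep}
Suppose that $g$ is self-dual, and let $q\in M$. Then the bundle $S^-$ over
$X_q$, with the Levi-Civita connection of $g_q$, extends to a twisted
$SU(2)$-instanton $E_q$ on $M$. Further, we have:

\noindent(i) under the identification
$S^+\otimes E_q=S^+\otimes S^-=T^*M\otimes\mathbf C$ over $X_q$, the
endomorphism $c(F)$ is the tensor $\Ric(g_q)$ with one index raised by $g$;

\noindent(ii) $\dim H_{E_q}=b_1(M)$.
\end{lemma}

\noindent Proof. The curvature of $g_q$ is $O(\rho^{-4})$, so the
connection has finite energy. Energy and self-duality are conformally
invariant. Hence over a punctured ball around $q$ we have an ordinary
$SU(2)$-instanton of finite energy for the smooth metric $g$. By
Uhlenbeck's removable singularity theorem \cite{U82} it is isomorphic to
the restriction of a smooth instanton on the ball. This defines $E_q$.

For (i) we first work with $g_q$. The Dirac operator coupled to $S$ is
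$d+d^*$ on $S\otimes S=\Lambda^*\otimes\mathbf C$. So on $S^+\otimes S^-$
its square is the Hodge Laplacian on one-forms, which equals
$\nabla^*\nabla+\Ric$. Comparing this with (\ref{eqn-lich}) and using the
vanishing of the scalar curvature, we find that $c(F)$ computed with $g_q$
is $g_q^{-1}\Ric(g_q)$. By (\ref{eqn-conf}), $c(F)$ computed with $g$ is
$g^{-1}\Ric(g_q)$.

For (ii), note that $b^-(M)=0$, since the Hodge Laplacian on $\Lambda^-$ is
$\nabla^*\nabla+s/3$ when $W^-=0$. The Euler number of $M$ is therefore
$e=2-2b_1+\tau$. The signature formula on $M$ and the Gauss--Bonnet formula
on the asymptotically Euclidean manifold $X_q$ read
$$12\pi^2\tau=\int|W^+|^2,\qquad
8\pi^2(e-2)=\int\Bigl(|W^+|^2-\frac12|\Ric(g_q)|^2\Bigr).$$
Here the $L^2$-norm of $W^+$ is the same for $g$ and for $g_q$. It follows
that $\int|\Ric(g_q)|^2=8\pi^2\tau+32\pi^2b_1$. By (i) and
(\ref{eqn-trace}), the energy of $E_q$ is $2\pi^2\tau+8\pi^2b_1$.
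Substituting this into (\ref{eqn-index}), we obtain (ii).\proofend

\vspace{2mm}
The following theorem is our main result.

\begin{thm}\label{thm-char}
For a metric $g$ of positive type on a closed connected oriented
four-manifold $M$, the following are equivalent:

\noindent(i) $g$ is self-dual;

\noindent(ii) $N_E(p)$ has a non-zero kernel for some $p\in M$ and some
twisted instanton $E$;

\noindent(iii) for every $p\in M$ there is a twisted instanton $E$ for which
$N_E(p)$ has a non-zero kernel.

\noindent When these hold, $\ker N_E(p)$ is isomorphic to the space of
parallel homomorphisms $E_p\ra E$, for all $E$ and $p$.
\end{thm}

\noindent Proof. Assume (ii). By Theorem \ref{thm-ineq} there is a nowhere
vanishing section $\psi$ of $S^-\otimes E$ over $X_p$ which is parallel for
$g_p$. It is annihilated by the curvature. Evaluate the curvature on an
anti-self-dual bivector $b$ at a point of $X_p$. Since $F(b)=0$, we get
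$(R(b)\otimes1)\psi=0$, where $R(b)\in\mathfrak{su}(S^-)$ is the curvature of
$S^-$. Every non-zero element of $\mathfrak{su}(2)$ is invertible, so
$R(b)=0$. As $g_p$ is scalar-flat, this means that $W^-=0$ on $X_p$, and
hence on $M$. Thus (ii) implies (i).

Assume (i). The symplectic form of $S^-$ identifies $S^-\otimes E$ with
$\operatorname{Hom}(E_p,E)$ over $X_p$, as bundles with connection. The
latter bundle is smooth on $M$. A parallel section of it over $X_p$ has
bounded first derivatives in a smooth frame near $p$. So it extends
continuously over $p$, and the extension is smooth and parallel. The last
assertion now follows from Theorem \ref{thm-ineq}. Taking $E=E_p$ and the
identity homomorphism, we get (iii), which clearly implies (ii).\proofend

\vspace{2mm}
For a twisted instanton $E$ let $\lambda_E(p)$ be the largest eigenvalue of
$-c(F)_p$. By (\ref{eqn-trace}) it is positive unless $F$ vanishes at $p$.

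\begin{thm}\label{thm-min}
Let $g$ be of positive type and $p\in M$. Every minimal instanton $E$
satisfies
$$m(p)\geq\lambda_E(p).$$
Equality holds for some minimal instanton if and only if $g$ is self-dual
and $b_1(M)=0$. In that case it holds for $E=E_p$.
\end{thm}

\noindent Proof. For minimal $E$ we have $N_E(p)=m(p)+c(F)_p$. So the
inequality is contained in Theorem \ref{thm-ineq}, and equality means that
$N_E(p)$ has a kernel. If $g$ is self-dual and $b_1=0$, then $E_p$ is
minimal by Lemma \ref{lemma-Ep} (ii), and it gives equality by Theorem
\ref{thm-char}.

Conversely suppose that a minimal $E$ gives equality. By Theorem
\ref{thm-char}, $g$ is self-dual and there is a non-zero parallel
homomorphism $E_p\ra E$. The orthogonal complement $E'$ of its kernel is a
parallel summand of $E_p$. It is minimal, because $H_{E'}$ injects into
$H_E$. If $E'$ has rank one, the other summand of the $SU(2)$-bundle $E_p$
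has the opposite curvature, so it is also minimal by (\ref{eqn-index}).
Hence $E_p$ is minimal in all cases, and $b_1=0$ by Lemma \ref{lemma-Ep}
(ii).\proofend

\vspace{2mm}
For a minimal instanton of rank one we have $F=-\pi i\eta$, where $\eta$ is
the harmonic form representing the Chern class of the spin$^c$ structure.
The inequality then reads $m(p)\geq\sqrt2\,\pi|\eta(p)|$. In the case of
equality, the parallel spinor spans a parallel line in $S^-$, so that $g_p$
is K\"ahler for the opposite orientation. This is the situation of
\cite{HL16}.

\section{Green's metrics and fundamental divisors}\label{s-ric}

In this section $g$ is self-dual and of positive type. Let
$\varpi:Z=\mathbf P(S^-)\ra M$ be the twistor fibration, $L_p$ the twistor
line over $p$, and $I_{L_p}$ its ideal sheaf.

We use the following standard facts \cite{AHS78,Hi80}. Locally over $M$
there is a holomorphic line bundle $O(1)$ on $Z$, of degree one on twistor
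lines, whose square is the fundamental line bundle $K_Z^{-1/2}$. The
pull-back of an instanton is holomorphic. For a twisted instanton $E$ the
two sign ambiguities cancel, so
$$\mathcal E=\varpi^*E\otimes O(1)$$
is a holomorphic vector bundle on $Z$. Its holomorphic sections over
$\varpi^{-1}(U)$ correspond, by restriction to the twistor lines, to the
sections $t$ of $S^-\otimes E$ over $U$ which satisfy the twistor equation
\begin{equation}\label{eqn-twistor}
\nabla_vt=-\tfrac14\,v\cdot Dt\quad\mbox{for all }v.
\end{equation}
If $t$ is a solution for $g$, then $u^{1/2}t$ is a solution for $u^2g$.
Finally, $H^1(Z,O)\simeq H^1(M,\mathbf C)$.

\begin{prop}\label{prop-sections}
If $E$ is minimal, then
$\ker N_E(p)\simeq H^0(Z,\mathcal E\otimes I_{L_p})$.
\end{prop}

\noindent Proof. Normalize $g$ at $p$. By Theorem \ref{thm-ineq} it
suffices to show that $\psi\mapsto t=G_p^{-1/2}\psi$ is a bijection from the
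$g_p$-parallel sections over $X_p$ to the solutions of (\ref{eqn-twistor})
on $M$ which vanish at $p$.

If $\psi$ is parallel, then $t$ solves (\ref{eqn-twistor}) on $X_p$. The
corresponding holomorphic section extends over $L_p$ by Hartogs' theorem,
and vanishes there because $|t|=O(r)$.

Conversely let $t$ be a solution with $t(p)=0$, and put $\psi=G_p^{1/2}t$.
By (\ref{eqn-twistor}) we have $t=x\cdot\varphi+O(r^2)$ for some $\varphi$.
Hence in the trivialization at infinity $\psi=\varphi+O(\rho^{-1})$ and
$\partial\psi=O(\rho^{-2})$. In particular $D_p\psi=O(\rho^{-2})$.
Differentiating the twistor equation for $g_p$, we get
$(\nabla^p)^*\nabla^p\psi=\frac14D_p^2\psi$. Together with
(\ref{eqn-flatlich}) this gives $D_p^2\psi=0$. Therefore $G_p^{3/2}D_p\psi$
is annihilated by $D$ on $X_p$. It is $O(r^{-1})$, so it is a weak solution
on all of $M$, and it belongs to $H_E$ by elliptic regularity. As $H_E=0$,
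we get $D_p\psi=0$. The twistor equation now says that $\psi$ is
parallel.\proofend

\begin{thm}\label{thm-ric}
Let $g$ be a self-dual metric of positive type on $M$, and suppose that
$b_1(M)=0$. Then for every $q\in M$,
\begin{equation}\label{eqn-ric}
-m\,g\leq\Ric(g_q)\leq3m\,g\quad\mbox{on }M\backslash\{q\}.
\end{equation}
For $p\neq q$, the nullity of $\Ric(g_q)+m\,g$ on $T_pM$ is equal to
$$\dim H^0\bigl(Z,K_Z^{-1/2}\otimes I_{L_p\cup L_q}\bigr).$$
\end{thm}

\noindent Proof. By Lemma \ref{lemma-Ep}, the instanton $E_q$ is minimal
and $N_{E_q}(p)$ is the complexification of $m(p)+g^{-1}\Ric(g_q)$. So the
lower bound follows from Theorem \ref{thm-ineq}. The upper bound follows
from the lower one, as $\Ric(g_q)$ is trace-free. By Proposition
\ref{prop-sections}, the nullity at $p$ is the dimension of
$H^0(\mathcal E_q\otimes I_{L_p})$, where $\mathcal E_q$ is the holomorphic
bundle associated to $E_q$.

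Let $\zeta$ be the section of $\mathcal E_q$ which corresponds to
$t=G_q^{-1/2}\operatorname{id}$. Here $\operatorname{id}:S^-\ra E_q$ is
unitary over $X_q$, so the length of $\zeta$ is a constant multiple of
$G_q^{-1/2}\circ\varpi$. This function is comparable to the distance from
$L_q$. Hence $\zeta$ vanishes exactly on $L_q$, and it does so
transversally. Since $E_q$ has structure group $SU(2)$, we have
$\det\mathcal E_q=K_Z^{-1/2}$. The Koszul complex of $\zeta$ is therefore an
exact sequence
$$0\lra O\stackrel{\zeta}{\lra}\mathcal E_q
\stackrel{\zeta\wedge}{\lra}K_Z^{-1/2}\otimes I_{L_q}\lra0.$$

We claim that the induced map
$$H^0(\mathcal E_q\otimes I_{L_p})\lra
H^0\bigl(K_Z^{-1/2}\otimes I_{L_p\cup L_q}\bigr)$$
is bijective. It is injective because $\zeta$ has no zero on $L_p$. Let $a$
be an element of the right hand side. Since $H^1(Z,O)=0$, we can write
$a=\zeta\wedge\zeta'$ with $\zeta'\in H^0(\mathcal E_q)$. On $L_p$ we have
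$\zeta\wedge\zeta'=0$, so there $\zeta'=\kappa\zeta$ for a holomorphic
function $\kappa$ on $L_p$, which must be a constant. Then
$\zeta'-\kappa\zeta$ vanishes on $L_p$ and is mapped to $a$. This proves the
claim and the theorem.\proofend

\vspace{2mm}
In terms of $w=1/G_q$, and with the subscript $0$ denoting the trace-free
part, we have
\begin{equation}\label{eqn-hess}
\Ric(g_q)=\Ric(g)_0+2w^{-1}(\nabla^2w)_0.
\end{equation}
So (\ref{eqn-ric}) is a Hessian estimate for the Green's function which is
uniform in the pole. The next proposition shows that the lower bound cannot
be improved for any metric.

\begin{prop}\label{prop-sharp}
Under the assumptions of Theorem \ref{thm-ric}, we have: (i) the least
eigenvalue of $\Ric(g_q)$ with respect to $g$ tends to $-m(q)$ at the pole
$q$; (ii) every eigenvalue of $W^+:\Lambda^+\ra\Lambda^+$ at $q$ is at most
$2m(q)$.
\end{prop}

\noindent Proof. Since $E_q$ is smooth at $q$, Lemma \ref{lemma-Ep} (i)
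shows that the eigenvalues of $\Ric(g_q)$ converge to those of $c(F)_q$. The
least of these is $-m(q)$ by Theorem \ref{thm-min}. This proves (i).

For (ii), normalize $g$ at $q$. By (\ref{eqn-green}),
$w=r^2-Ar^4+O(r^5)$. Take orthonormal vectors $\nu,v\in T_qM$, let $K$ be
the sectional curvature of their span, and transport $v$ along the geodesic
in the direction $\nu$. Along this geodesic,
$$(\nabla^2r^2)_0(v,v)=-\tfrac23Kr^2+O(r^3),\qquad
(\nabla^2r^4)_0(v,v)=-2r^2+O(r^4).$$
Hence (\ref{eqn-hess}) and (\ref{eqn-mass}) give
$$\Ric(g_q)(v,v)=\tfrac13m(q)-\tfrac43K+O(r).$$
By (i) we obtain $K\leq m(q)$. At $q$ the whole curvature tensor is $W^+$,
so the maximum of $K$ is one half of the largest eigenvalue of
$W^+$.\proofend

\vspace{2mm}
As an illustration, take the Fubini--Study metric with $s=24$. Then
$w=\sin^2r$, and (\ref{eqn-hess}) shows that $\Ric(g_q)$ has the eigenvalues
$-2,-2,2,2$ everywhere. Thus $m=2$, in agreement with the mass of the Burns
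metric in \cite{HL16,Y26}, where the normalization is one sixth of ours.
The nullity in Theorem \ref{thm-ric} is two. Correspondingly,
$K_Z^{-1/2}$ has an eight-dimensional space of sections on the flag
manifold, and each of the two twistor lines imposes three conditions.

The assumption $b_1=0$ cannot be dropped. On the product of the unit sphere
$S^3$ and a circle of length $\ell$, with $\theta$ the distance in $S^3$ and
$z$ the coordinate on the circle, we have
$$G_q=\sum_{k\in\mathbf Z}\frac1{2\cosh(z+k\ell)-2\cos\theta},\qquad
m=\sum_{k\neq0}\frac{12}{2\cosh k\ell-2}.$$
As $\ell\ra\infty$ the mass tends to zero. Near $z=\ell/2$, the function
$e^{\ell/2}G_q$ approaches $2\cosh(z-\ell/2)$, so by (\ref{eqn-hess}) the
least eigenvalue of $\Ric(g_q)$ at $z=\ell/2$ tends to $-3$.

Theorem \ref{thm-ric} has the following consequences for twistor lines.

\begin{cor}\label{cor-lines}
Under the assumptions of Theorem \ref{thm-ric}, we have:

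\noindent(i) if $Z$ has no fundamental divisor, then $\Ric(g_q)+m\,g$ is
positive definite on $M\backslash\{q\}$ for every $q$, and the minimal
instantons $E_q$, $q\in M$, are mutually non-isomorphic;

\noindent(ii) if $|K_Z^{-1/2}|$ is free and induces a morphism
$\Phi:Z\ra\mathbf{CP}^3$, as for the twistor spaces of $3\mathbf{CP}^2$
studied in \cite{Hon03}, then $\Ric(g_q)+m\,g$ is degenerate at $p\neq q$ if
and only if the curves $\Phi(L_p)$ and $\Phi(L_q)$ lie in one plane.
\end{cor}

\noindent Proof. The first claim of (i) and the claim (ii) are immediate
from the formula for the nullity. An isomorphism $E_p\simeq E_q$ with
$p\neq q$ would give a non-zero element of $\ker N_{E_q}(p)$ by Theorem
\ref{thm-char}. This proves the second claim of (i).\proofend

\vspace{2mm}
For the connected sums of projective planes, our results combine into the
following statement.

\begin{prop}
Let $g$ be any metric of positive scalar curvature on $n\mathbf{CP}^2$.
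Then minimal instantons exist, and each of them satisfies $\lambda_E\leq m$
at every point. If $g$ is not self-dual, all these inequalities are strict.
If $g$ is self-dual, then $m(p)=\max_E\lambda_E(p)$ for every $p$, the
maximum being taken over the minimal instantons. In that case
$\Ric(g_q)+m\,g\geq0$ for every $q$, and this tensor is degenerate at
$p\neq q$ exactly when $L_p$ and $L_q$ lie on a common fundamental divisor.
\end{prop}

\begin{thebibliography}{99}

\bibitem{AH05} B. Ammann and E. Humbert, {\em Positive mass theorem for the
Yamabe problem on spin manifolds}, Geom. Funct. Anal. {\bf 15} (2005),
567--576.

\bibitem{A81} M. F. Atiyah, {\em Green's functions for self-dual
four-manifolds}, Adv. in Math. Suppl. Stud. {\bf 7A} (1981), 129--158.

\bibitem{AHS78} M. F. Atiyah, N. J. Hitchin and I. M. Singer,
{\em Self-duality in four-dimensional Riemannian geometry}, Proc. Roy. Soc.
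London Ser. A {\bf 362} (1978), 425--461.

\bibitem{CG84} E. Corrigan and P. Goddard, {\em Construction of instanton
and monopole solutions and reciprocity}, Ann. Physics {\bf 154} (1984),
253--279.

\bibitem{D87} S. K. Donaldson, {\em The orientation of Yang--Mills moduli
spaces and 4-manifold topology}, J. Differential Geom. {\bf 26} (1987),
397--428.

\bibitem{DF89} S. K. Donaldson and R. Friedman, {\em Connected sums of
self-dual manifolds and deformations of singular spaces}, Nonlinearity
{\bf 2} (1989), 197--239.

\bibitem{Gh26} P. Ghosh, {\em Mass and rigidity in almost K\"ahler
geometry}, arXiv:2603.08627.

\bibitem{GH82} G. W. Gibbons and C. M. Hull, {\em A Bogomolny bound for
general relativity and solitons in $N=2$ supergravity}, Phys. Lett. B
{\bf 109} (1982), 190--194.

\bibitem{GM25} M. Gursky and A. Malchiodi, {\em Mass and volume of
four-dimensional Einstein metrics}, arXiv:2512.07257.

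\bibitem{HJ99} L. Habermann and J. Jost, {\em Green functions and conformal
geometry}, J. Differential Geom. {\bf 53} (1999), 405--442.

\bibitem{HL16} H.-J. Hein and C. LeBrun, {\em Mass in K\"ahler geometry},
Comm. Math. Phys. {\bf 347} (2016), 183--221.

\bibitem{Hi80} N. J. Hitchin, {\em Linear field equations on self-dual
spaces}, Proc. Roy. Soc. London Ser. A {\bf 370} (1980), 173--191.

\bibitem{Hon03} N. Honda, {\em Geometry of lines on certain Moishezon
threefolds. I. Explicit description of families of twistor lines}, arXiv
preprint (2003).

\bibitem{J95} D. Joyce, {\em Explicit construction of self-dual
4-manifolds}, Duke Math. J. {\bf 77} (1995), 519--552.

\bibitem{KK92} B. Kreu\ss ler and H. Kurke, {\em Twistor spaces over the
connected sum of 3 projective planes}, Compositio Math. {\bf 82} (1992),
25--55.

\bibitem{LB91} C. LeBrun, {\em Explicit self-dual metrics on
$\mathbf{CP}_2\#\cdots\#\mathbf{CP}_2$}, J. Differential Geom. {\bf 34}
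(1991), 223--253.

\bibitem{LP87} J. M. Lee and T. H. Parker, {\em The Yamabe problem}, Bull.
Amer. Math. Soc. {\bf 17} (1987), 37--91.

\bibitem{PT82} T. Parker and C. H. Taubes, {\em On Witten's proof of the
positive energy theorem}, Comm. Math. Phys. {\bf 84} (1982), 223--238.

\bibitem{P86} Y. S. Poon, {\em Compact self-dual manifolds with positive
scalar curvature}, J. Differential Geom. {\bf 24} (1986), 97--132.

\bibitem{P92} Y. S. Poon, {\em On the algebraic structure of twistor
spaces}, J. Differential Geom. {\bf 36} (1992), 451--491.

\bibitem{U82} K. Uhlenbeck, {\em Removable singularities in Yang--Mills
fields}, Comm. Math. Phys. {\bf 83} (1982), 11--29.

\bibitem{V13} J. A. Viaclovsky, {\em The mass of the product of spheres},
arXiv:1312.5287.

\bibitem{W81} E. Witten, {\em A new proof of the positive energy theorem},
Comm. Math. Phys. {\bf 80} (1981), 381--402.

\bibitem{Y26} J. You, {\em Curvature at infinity of scalar-flat ALE
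four-manifolds}, arXiv:2606.16176.

\end{thebibliography}

\end{document}
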